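\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\mon}[2]{Q_{#1}^{#2}}
\newcommand{\nnp}{\mathrm{nnp}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\NL}{\mathbf{N}}
\newcommand{\LS}{\mathcal{L_S}}
\newcommand{\dprod}{\mathop{{\prod}^{\downarrow}}\limits}

\begin{document}

\title{A short proof of the Crane Beach property for monoid quantifiers over $(\mathbb{N},+)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Crane Beach property for monoid quantifiers}
\institute{}
\maketitle

\begin{abstract}
Let $\LS$ be the logic over words whose quantifiers compute products in a set $\mathcal S$ of finite monoids, and let $\NL$ be the class of languages that have a neutral letter. Krebs and Sreejith proved that
$$\LS[<,+]\cap\NL=\LS[<]\cap\NL .$$
We give a short, self-contained proof for every $\mathcal S$. Cut the product evaluated by a quantifier into blocks of a suitable fixed length. Away from the roots of certain linear forms, each block is idempotent and equal to the preceding block, so it can be deleted. When the letters are placed at the powers of a suitable number, the remaining blocks can be listed using the order alone. The proof does not invoke Ramsey's theorem, the Krohn--Rhodes theorem, or the collapse theorem for first-order logic.
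\end{abstract}

\section{Introduction}

A letter is neutral for a language if membership of a word never depends on where, or how often, that letter occurs. The other letters can then be moved to any positions we like, provided their order is kept. One therefore expects arithmetic on positions to be of no help in defining the language. For first-order logic this expectation became known as the Crane Beach conjecture. Barrington, Immerman, Lautemann, Schweikardt and Th\'erien \cite{bilst} showed that it fails when both addition and multiplication are available. It does hold for several weaker sets of predicates \cite{bilst,cp}.

For addition alone, the first-order case follows from the work of Benedikt and Libkin \cite{bl}; see also \cite{lynch,bilst}. Roy and Straubing \cite{rs} treated $\FO+\MOD[<,+]$. Krebs and Sreejith \cite{ks} then proved
$$\LS[<,+]\cap\NL=\LS[<]\cap\NL$$
for every set $\mathcal S$ of finite monoids. Their theorem separates very uniform versions of circuit classes. For instance, it shows that $\MOD[<,+]$ cannot express the AND function. The corresponding question for CC$^0$ is a long-standing problem (see \cite{krsa}).

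The only earlier proof that we know for arbitrary $\mathcal S$ is the one in \cite{ks}. It reduces to group and existential quantifiers by the Krohn--Rhodes theorem, and handles the latter by \cite{bl}. Group quantifiers are restricted to the non-neutral positions, starting with the innermost one. Since the free variables are arbitrary numbers at that stage, they give rise to several interleaved families of boundary points. Each family is sorted, and the families are merged by a nested cancellation of group elements. Ramsey's theorem then removes addition.

We prove the same theorem by translating the formula directly. The $i$th letter of the input is placed at position $r^i$, and each quantifier is handled in three steps.
\begin{enumerate}
\item Its sequence of factors is periodic between the roots of some linear forms. Hence only the blocks next to these roots matter (Lemmas \ref{lem_blocks} and \ref{lem_tame}).
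\item If its free variables are linear combinations of boundedly many powers of $r$, then so are the roots. Thus the quantified variable, too, need only run through such combinations.
\item These combinations are ordered lexicographically, and nested quantifiers over their exponents visit them in that order (Section \ref{sec_construct}).
\end{enumerate}

Two things make this shorter. First, we work from the outermost quantifier inwards, so that every variable is described by exponents by the time we need it. There is a single family of points and nothing to merge. Addition is decided by comparing exponents, which makes Ramsey's theorem unnecessary. Second, blocks are deleted by idempotence, which is available in every finite monoid. So the monoid need not be decomposed, the existential quantifier is not a separate case, and no interval between two roots has to be measured.

Several ingredients are borrowed. From \cite{ks} come the placement of letters at powers of $r$, the periodicity between boundary points, and the lexicographic enumeration: our equation (\ref{eq_rec}) is the recursion behind their sorting tree. They also use inverses to reverse a product in a group. Lexicographic products are computed by nested quantifiers in \cite{de} as well. Testing only points near the roots of linear forms is the idea of Cooper's elimination procedure \cite{cooper}, which has versions for counting quantifiers \cite{chm,hk}. The induction in Lemma \ref{lem_desc} is the one Wilke \cite{wilke} used for counter-free automata; a related induction proves the Krohn--Rhodes theorem in \cite{dks}.

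Section \ref{sec_result} states the theorem. Section \ref{sec_main} reduces it to one lemma about a single quantifier, and Section \ref{sec_lemma} proves that lemma.

\section{Preliminaries}

Fix a finite alphabet $\Sigma$. A word $v\in\Sigma^*$ has positions $0,\dots,|v|-1$. A letter $\lambda$ is \emph{neutral} for $L\subseteq\Sigma^*$ if $v\lambda v'\in L\Leftrightarrow vv'\in L$ for all $v,v'$. We write $\NL$ for the class of languages with such a letter, and $\nnp(v)$ for the set of positions of $v$ that do not carry $\lambda$.

Let $M=\{m_1,\dots,m_K,1\}$ be a finite monoid. Recall that $m^k$ is idempotent for every $m\in M$ and every positive multiple $k$ of $|M|!$. A product $\prod$ is always taken in increasing order of its index, and $\dprod$ in decreasing order. Given formulas $\phi_1,\dots,\phi_K$, the \emph{factor} $u(z)$ is $m_j$ for the least $j$ such that $\phi_j(z)$ holds, and is $1$ if there is no such $j$. The formula
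$$\mon{M}{m}z\,\langle\phi_1,\dots,\phi_K\rangle$$
is true in $v$ if $u(0)u(1)\cdots u(|v|-1)=m$ \cite{bis}.

Let $\mathcal S$ be a set of finite monoids. The logic $\LS[<]$ has the atoms $x=y$, $x<y$ and $c(x)$ for $c\in\Sigma$, the Boolean connectives, and the quantifiers $\mon Mm$ for $M\in\mathcal S$. The logic $\LS[<,+]$ also has the atoms $x+y=z$. The same names denote the classes of languages defined by sentences. The existential quantifier is not assumed to be available. We take $\mathcal S\ne\emptyset$, since otherwise there are no sentences; then \emph{true} and \emph{false} can be written as sentences.

Let $h$ be a function of a word and of some of its positions, with values in a finite set. We call $h$ \emph{definable} if, for each value $m$, the condition $h=m$ is expressed by a formula of $\LS[<]$. So definability always refers to the logic without addition. Boolean connectives and monoid quantifiers give two rules.
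\begin{description}
\item[(D1)] Any function of finitely many definable functions is definable.
\item[(D2)] If $h(x,\vec x')$ is definable with values in $M\in\mathcal S$, then so is $\prod_x h(x,\vec x')$.
\end{description}
A product can be restricted to the positions that satisfy a definable condition, by replacing the other factors with $1$.

\section{Results}\label{sec_result}

\begin{theorem}[Main Theorem, Krebs and Sreejith \cite{ks}]\label{thm_main}
For every set $\mathcal S$ of finite monoids,
$$\LS[<,+]\cap\NL=\LS[<]\cap\NL .$$
\end{theorem}

We obtain it from a statement about all sentences, whether or not their languages have a neutral letter. Fix $\lambda\in\Sigma$. For $w=w_1\cdots w_n$ and $r\ge2$, let $w^{(r)}$ be the word of length $r^{n+1}$ that has $w_i$ at position $r^i$ for $1\le i\le n$, and $\lambda$ elsewhere.

\begin{theorem}\label{thm_pad}
For every sentence $\phi\in\LS[<,+]$ there are a sentence $\psi\in\LS[<]$ and an integer $r\ge2$ such that, for all $w\in\Sigma^*$,
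$$w^{(r)}\models\phi\iff w\models\psi .$$
\end{theorem}

The non-definability results of \cite{ks} follow from Theorem \ref{thm_main} and the known theory of $\LS[<]$ \cite{bis,str}. For example, the neutral letter languages in $\LS[<,+]$ are regular, and $1^*\subseteq\{0,1\}^*$ is not among them when $\mathcal S$ consists of groups.

\section{Proof of the Main Theorem}\label{sec_main}

It is convenient to let the variables of $\phi$ range over $\Int$. Introduce a constant $N$ for the length of the word. Replace $\lambda(y)$ by $\bigwedge_{c\neq\lambda}\neg c(y)$, and let $c(y)$ be false for $c\ne\lambda$ when $y$ is not a position. \emph{Guard} each quantifier by conjoining $0\le z<N$ to each of its formulas, and let it multiply over all $z\in\Int$. The factors outside the word are $1$, so sentences keep their meaning. The result is a \emph{$\Int$-formula}: it is built by Boolean connectives and guarded quantifiers over $\mathcal S$ from the atoms $c(y)$ with $c\ne\lambda$, and from linear equations and inequalities with integer coefficients in the variables and $N$.

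We evaluate $\Int$-formulas on $w^{(r)}$, and formulas of $\LS[<]$ on $w$. The latter see only the order, so we may number the positions of $w$ by $1,\dots,n$. We write $\top$ for $n+1$. The link between the two words is given by \emph{terms}, which are expressions
$$t(\vec x)=\gamma+\alpha_0r^{\top}+\alpha_1r^{x_1}+\dots+\alpha_kr^{x_k}
\qquad(\gamma\in\Int,\ \alpha_j\in\Rat),$$
where the variables $x_j$ range over the positions of $w$.

A statement holds for \emph{almost all $r$} if it holds for all positive multiples of some $r_0\ge2$, where $r_0$ depends neither on $w$ nor on the values of the variables. Finitely many such statements hold simultaneously for almost all $r$. For example, a given term has integer values for almost all $r$. A function that also depends on $r$ is called definable if it agrees with one fixed definable function for almost all $r$. Rules (D1) and (D2) remain valid.

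\begin{lemma}\label{lem_sign}
\begin{enumerate}
\item[(a)] Let $C\subseteq\Rat$ be finite. For almost all $r$, every sum $\sum_{j=0}^k\alpha_jr^j$ with all $\alpha_j\in C$ and $\alpha_k\ne0$ has the sign of $\alpha_k$. Hence, for almost all $r$, sums with coefficients in $C$ compare lexicographically, highest power first.
\item[(b)] The sign of a term is definable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lower powers contribute at most $\max_{\alpha\in C}|\alpha|\cdot r^k/(r-1)$ in absolute value. This is less than $|\alpha_k|r^k$ once $r$ is large in terms of $C$. For the second claim, apply the first to the difference of two sums.

(b) Collect equal powers. The resulting coefficients are subset sums of a fixed list, so (a) applies. The leading nonzero coefficient, or its absence, is determined by the relations $x_i<x_j$ and $x_i=x_j$.
\qed\end{proof}

We say that a $\Int$-formula $\phi(y_1,\dots,y_l)$ \emph{translates} if, for all terms $t_1,\dots,t_l$, the truth value of
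$$w^{(r)}\models\phi\big(t_1(\vec x),\dots,t_l(\vec x)\big)$$
is a definable function of $w$ and $\vec x$. The following lemma is proved in Section \ref{sec_lemma}.

\begin{lemma}\label{lem_quant}
Let $\phi=\mon Mm z\,\langle\phi_1,\dots,\phi_K\rangle$ be a $\Int$-formula. If $\phi_1,\dots,\phi_K$ translate, then so does $\phi$.
\end{lemma}

\begin{proof}[of Theorem \ref{thm_pad}]
We show by structural induction that every $\Int$-formula translates. For a sentence, this gives the theorem.

Substituting terms into a linear equation or inequality gives a condition on the sign of a term, which is definable by Lemma \ref{lem_sign}(b).

For $c\ne\lambda$, the atom $c(t(\vec x))$ holds iff $t(\vec x)=r^i$ for some position $i$ with $w_i=c$. If $i$ is none of the $x_j$, then $r^i$ has coefficient $-1$ in $t(\vec x)-r^i$, and this difference is nonzero for almost all $r$ by Lemma \ref{lem_sign}(a). So the atom is equivalent to the definable condition $\bigvee_j\big(t(\vec x)=r^{x_j}\wedge c(x_j)\big)$.

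Boolean connectives are covered by (D1), and quantifiers by Lemma \ref{lem_quant}.
\qed\end{proof}

\begin{proof}[of Theorem \ref{thm_main}]
Let $\phi\in\LS[<,+]$ define a language $L$ with neutral letter $\lambda$, and take $\psi$ and $r$ from Theorem \ref{thm_pad}. Then
$$w\in L\iff w^{(r)}\in L\iff w^{(r)}\models\phi\iff w\models\psi .$$
Thus $L\in\LS[<]$. The other inclusion is trivial.
\qed\end{proof}

\section{Proof of Lemma \ref{lem_quant}}\label{sec_lemma}

We first show how to shorten a piecewise periodic product. This is used twice: to prove that the factors of every quantifier are piecewise periodic, and then to construct the translation. The construction also needs products in decreasing order, which we provide in between.

\subsection{Deleting Blocks}

\begin{lemma}\label{lem_blocks}
Let $M$ be a finite monoid, and let $u:\Int\to M$ equal $1$ at all but finitely many points. Let $q\ge1$ and $R\subseteq\Rat$ be such that $u(z)=u(z+q)$ whenever the interval $[z,z+q]$ misses $R$. Let $p$ be a positive multiple of $q\cdot|M|!$, and put
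$$U(b)=u(b)\,u(b+1)\cdots u(b+p-1).$$
If a finite set $B\subseteq p\Int$ contains every multiple of $p$ at distance at most $p$ from a point of $R$, then
$$\prod_{z\in\Int}u(z)=\prod_{b\in B}U(b).$$
\end{lemma}
\begin{proof}
The left side is $\prod_{b\in p\Int}U(b)$. If $b\in p\Int\setminus B$, then $[b-p,b+p]$ misses $R$, so
$$U(b-p)=U(b)=\big(u(b)\cdots u(b+q-1)\big)^{p/q}.$$
This element is idempotent, and therefore $U(b-p)U(b)=U(b-p)$. Now delete the finitely many factors $U(b)\ne1$ with $b\notin B$, from right to left. Each is absorbed by its left neighbour, which is still present.
\qed\end{proof}

\subsection{Linear Forms and their Roots}

In this subsection $v$ is an arbitrary word, and $D(v)=\nnp(v)\cup\{|v|\}$. A \emph{form} is an affine function with rational coefficients. Let $F$ be a finite set of forms $f(\vec y,\vec d)$, and let $q\ge1$. The \emph{$(F,q)$-type} in $v$ of an integer tuple $\vec a$ records
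\begin{itemize}
\item the entries of $\vec a$ modulo $q$, and
\item the sign ($-$, $0$ or $+$) of $f(\vec a,\vec d)$, for each $f\in F$ and each tuple $\vec d$ over $D(v)$.
\end{itemize}
A function of $v$ and $\vec a$ is \emph{tame} if there are $F$ and $q$ such that, in every word $v$, tuples of the same $(F,q)$-type get the same value. Note that we only compare tuples within one word. A function of finitely many tame functions is tame: take the union of the sets $F$ and the product of the moduli.

Suppose that the factor $u(z,\vec y)$ of a guarded quantifier is tame, with witnesses $F$ and $q$. For each $f(z,\vec y,\vec d)\in F$ in which $z$ has a nonzero coefficient, solving $f=0$ for $z$ gives a \emph{root form} $\rho(\vec y,\vec d)$. For given $v$ and $\vec a$, the set of \emph{roots} is
$$R(\vec a)=\{\rho(\vec a,\vec d)\mid \rho\text{ a root form},\ \vec d\text{ a tuple over }D(v)\}.$$
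If $[z,z+q]$ contains no root, then $(z,\vec a)$ and $(z+q,\vec a)$ have the same type. Hence \emph{Lemma \ref{lem_blocks} applies to $u(\cdot,\vec a)$ with $R=R(\vec a)$.}

\begin{lemma}\label{lem_tame}
The truth value of every $\Int$-formula is tame.
\end{lemma}
\begin{proof}
We use structural induction. A linear equation or inequality needs one form, because $N\in D(v)$. For $c(y)$ with $c\neq\lambda$, use the form $y-d$. Boolean connectives preserve tameness.

Consider a quantifier over $M$. By induction its factor $u(z,\vec y)$ is tame, say with witnesses $F$ and $q$. Let $p=q\cdot|M|!$, and let $\Delta$ be a common denominator of all coefficients of the root forms, constant terms included. Let $G$ be the finite set of forms $\rho+j/\Delta$, where $\rho$ is a root form and $j$ is an integer with $|j|\le p\Delta$. The set
$$B(\vec a)=\{g(\vec a,\vec d)\mid g\in G,\ \vec d\text{ a tuple over }D(v)\}\cap p\Int$$
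contains every multiple of $p$ within distance $p$ of a root. By Lemma \ref{lem_blocks},
\begin{equation}\label{eq_tame}
\prod_{z\in\Int}u(z,\vec a)=\prod_{b\in B(\vec a)}\ \prod_{j=0}^{p-1}u(b+j,\vec a).
\end{equation}
Let $F'$ consist of the forms
$$g(\vec y,\vec d)-g'(\vec y,\vec d')\qquad\text{and}\qquad f\big(g(\vec y,\vec d)+j,\ \vec y,\ \vec d'\big),$$
where $g,g'\in G$, $f\in F$, $0\le j<p$, and $\vec d,\vec d'$ are disjoint tuples of variables.

Suppose that $\vec a$ and $\vec a'$ have the same $(F',p\Delta)$-type in $v$. Their entries agree modulo $p\Delta$, so $g(\vec a,\vec d)-g(\vec a',\vec d)\in p\Int$ for all $g$ and $\vec d$. Together with the forms of the first kind, this shows that
$$b=g(\vec a,\vec d)\ \longmapsto\ b'=g(\vec a',\vec d)$$
is a well-defined increasing bijection from $B(\vec a)$ to $B(\vec a')$. For $0\le j<p$, the tuples $(b+j,\vec a)$ and $(b'+j,\vec a')$ agree modulo $q$, and by the forms of the second kind they have the same $(F,q)$-type. So the right side of (\ref{eq_tame}) is the same for $\vec a$ and $\vec a'$, factor by factor.
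\qed\end{proof}

\subsection{Products in Decreasing Order}

For a group, the next lemma is the identity $h_n\cdots h_1=(h_1^{-1}\cdots h_n^{-1})^{-1}$. An induction reduces the general case to this one.

\begin{lemma}\label{lem_desc}
If $h(x,\vec x')$ is definable with values in $M\in\mathcal S$, then so is $\dprod_x h(x,\vec x')$.
\end{lemma}
\begin{proof}
We suppress the parameters $\vec x'$, and let $M$ act on itself by left multiplication. We claim the following for all $X,A\subseteq M$ with $AX\subseteq X$:
\begin{quote}
for every definable $h$ with values in $A\cup\{1\}$, the map $X\to X$ induced by $h(n)\cdots h(1)$ is definable.
\end{quote}
The lemma follows by taking $X=A=M$ and evaluating the map at $1$. We use induction on $|X|$ and, for equal $|X|$, on $|A|$.

Suppose that every element of $A$ permutes $X$, and let $l=|X|!-1$. Then $h(1)^l\cdots h(n)^l$ is definable by (D2), and it induces the inverse of the desired map.

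Otherwise choose $m\in A$ with $mX\subsetneq X$. No positive power of $m$ is $1$. This gives us the existential quantifier: a set of positions is nonempty iff the product of one copy of $m$ for each of them differs from $1$. Call a position $x$ a \emph{cut} if $h(x)=m$. If there are $k$ cuts, they split the other positions into $k+1$ possibly empty stretches. Let $g_0,\dots,g_k$ be the decreasing products of $h$ over these stretches, listed from the first stretch to the last. With the existential quantifier we can define the first stretch, the last stretch, and the stretch just before a given cut. The maps on $X$ induced by their products are therefore definable, by induction for $(X,A\setminus\{m\})$.

If there is no cut, which is a definable condition, the product is $g_0$. Otherwise
$$h(n)\cdots h(1)=g_k\cdot\big[(mg_{k-1})\cdots(mg_1)\big]\cdot mg_0 .$$
As $mg_0$ maps $X$ into $mX$, it remains to define the action of the bracket on $mX$. If $x$ is the $j$th cut and $j\ge2$, let $h'(x)$ be the first element of $M$, in some fixed order, that acts on $X$ as $mg_{j-1}$ does. At all other positions let $h'(x)=1$. Then $h'$ is definable, and $h'(n)\cdots h'(1)$ acts on $mX$ as the bracket does. The values of $h'$ lie in $A'\cup\{1\}$, where $A'=\{a\in M\mid aX\subseteq mX\}$. Induction for $(mX,A')$ finishes the proof.
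\qed\end{proof}

\subsection{Constructing the Formula}\label{sec_construct}

\begin{proof}[of Lemma \ref{lem_quant}]
Let $u(z,\vec y)$ be the factor of the quantifier. Fix terms $\vec t(\vec x)$, and write $u(z)$ for $u(z,\vec t(\vec x))$, evaluated in $w^{(r)}$. By hypothesis, $u(\tau)$ is definable for every term $\tau$, possibly with further variables. We must show that $\prod_{z\in\Int}u(z)$ is definable.

\smallskip\noindent\emph{Locating the roots.}
By Lemma \ref{lem_tame}, $u(z,\vec y)$ is tame. Its witnesses $F$ and $q$ work for all words, so they do not depend on $r$. Every element of $D(w^{(r)})$ is a power $r^j$ with $1\le j\le\top$. Hence a root $\rho(\vec t(\vec x),\vec d)$ is a constant plus a fixed number of summands $\beta r^j$ with $1\le j\le\top$. The constant and the list of coefficients $\beta$ depend only on $\rho$ and the terms $\vec t$. As there are finitely many root forms, we can choose, independently of $r$, $w$ and $\vec x$,
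\begin{itemize}
\item a bound $s$ on the number of summands,
\item a finite set $C\subseteq\Rat$ that contains $0$ and all subset sums of each list of coefficients,
\item a positive multiple $p$ of $q\cdot|M|!$ that exceeds the absolute value of each constant.
\end{itemize}
For $k\ge0$ and $1\le e\le\top$, put
$$P_k(e)=\Big\{\sum_{1\le j<e}\alpha_jr^j\ \Big|\ \text{all }\alpha_j\in C,\text{ and at most $k$ of them are nonzero}\Big\}.$$
Collecting equal powers shows that every root is at distance less than $p$ from a point of
$$P=\{\alpha r^\top+b\mid\alpha\in C,\ b\in P_s(\top)\}.$$

\smallskip\noindent\emph{Deleting the other blocks.}
For almost all $r$ we have $P\subseteq3p\Int$. The triples $\{b-p,b,b+p\}$ with $b\in P$ are then disjoint, and their union contains every multiple of $p$ within distance $p$ of a root. Put
$$V(b)=u(b-p)\,u(b-p+1)\cdots u(b+2p-1),\qquad
H_k(\tau,e)=\prod_{b\in P_k(e)}V(\tau+b).$$
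Lemma \ref{lem_blocks}, followed by the lexicographic order of Lemma \ref{lem_sign}(a), gives
\begin{equation}\label{eq_top}
\prod_{z\in\Int}u(z)=\prod_{b\in P}V(b)=\prod_{\alpha\in C}H_s(\alpha r^\top,\top).
\end{equation}

\smallskip\noindent\emph{Listing the remaining blocks.}
We show by induction on $k$ that $H_k(\tau,e)$ is definable whenever $\tau$ is a term and $e$ is a position variable or $\top$. For $k=0$ it equals $V(\tau)$, a product of $3p$ definable factors.

Let $k>0$. By Lemma \ref{lem_sign}(a), a nonzero element of $P_k(e)$ can be written uniquely as $\alpha r^i+b$ with $1\le i<e$, $\alpha\in C\setminus\{0\}$ and $b\in P_{k-1}(i)$. The same lemma gives the order of $P_k(e)$. First come the elements with $\alpha<0$, by decreasing $i$. Then comes $0$. Last come the elements with $\alpha>0$, by increasing $i$. For a fixed $i$, elements are ordered by $\alpha$ and then by $b$. Therefore
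\begin{equation}\label{eq_rec}
\begin{split}
H_k(\tau,e)={}&\bigg(\dprod_{i<e}\ \prod_{\alpha\in C,\ \alpha<0}H_{k-1}(\tau+\alpha r^i,i)\bigg)\cdot V(\tau)\\
&\cdot\bigg(\prod_{i<e}\ \prod_{\alpha\in C,\ \alpha>0}H_{k-1}(\tau+\alpha r^i,i)\bigg).
\end{split}
\end{equation}
Here $i$ is a new variable over the positions of $w$, so $\tau+\alpha r^i$ is a term; the condition $i<\top$ is read as true. The products over $\alpha$ have a fixed number of factors, and are definable by induction and (D1). The products over $i$ are definable by Lemma \ref{lem_desc} and (D2). This completes the induction.

By (\ref{eq_top}) and (D1), the product $\prod_z u(z)$ is definable.
\qed\end{proof}

\section{Discussion}

The proof is effective. The forms, the constants and the sentence $\psi$ are obtained from $\phi$ by finite recursions that never refer to the value of $r$. The base $r$ is chosen last, to meet finitely many explicit conditions of size and divisibility.

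Some form of Lemma \ref{lem_desc} is implicit in any proof. If $M$ is not a group, then $\mathcal L_{\{M\}}[<,+]$ has the existential quantifier and can read a word backwards through $z\mapsto N-1-z$. So Theorem \ref{thm_main} itself implies that the reversed word problem of $M$ lies in $\mathcal L_{\{M\}}[<]$.

We have worked directly with finite words. The proof in \cite{ks} passes to infinite words $v\lambda^\omega$, on which a group quantifier with infinitely many factors other than $1$ is false, and such an existential quantifier is true. Our argument covers this reading too. Keep $N=|v|$, guard quantifiers by $z\ge0$ only, and include the form $z$ in $F$, so that there is a root. The one new task is to decide whether infinitely many factors differ from $1$. Beyond the last root the factors have period $q$, so any $q$ consecutive factors there decide this. In Lemma \ref{lem_tame}, use the block that starts at $\max B(\vec a)$. In Section \ref{sec_construct}, use the terms $(1+\max C)r^\top+j$ with $0\le j<q$. Finally, restrict the quantifiers of $\psi$ to the non-neutral positions.

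\end{document}
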